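# CYCLES, SUBMANIFOLDS, AND CUBES MODULO THREE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We exhibit a degree 3 cohomology class of $S^3\times S^1\times\mathbb{C}P^3$ that is not dual to a submanifold. This proves a theorem of Bohr, Hanke and Kotschick without Thom spaces, Steenrod operations or computations on Lie groups. We also shorten the proof of their criterion for Spin$^c$ normal bundles.

## 1. Introduction

This note concerns Thom's question [8] of which integral homology classes of a manifold are carried by submanifolds. Bohr, Hanke and Kotschick [1, Theorem 1] proved that non-realisable classes of codimension three occur in every dimension $n\geq 10$, even in manifolds with torsion-free cohomology. Our aim is an elementary proof of their theorem.

The example in [1] is a generator of $H_7(\mathrm{Sp}(2);\mathbb{Z})$. The proof there combines Thom's realisability criterion, the mod 3 cohomology of $\mathrm{BSO}(3)$, and the computation by Borel and Serre [2] of the Steenrod power $\mathcal{P}^1$ on $\mathrm{Sp}(2)$. Crowley and Grant [3, Section 5] gave a second proof for the same class, using Whitney's self-intersection formula. Earlier explicit examples were products of lens spaces and depended on torsion, and there is also an indirect argument due to Kreck; see [8] and [1, Remarks 2 and 3].

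In section 2 we use the product $S^3\times S^1\times \mathbb{C}P^3$ instead. Beyond its cohomology ring and Poincaré duality, the proof needs only the Euler class, cellular approximation and the Mayer–Vietoris sequence. The obstruction comes from the identity $(a-b)^3=a^3-b^3$ modulo 3.

Two of the ideas have precedents. Restricting the dual class to the submanifold, as in Lemma 1, is the embedded case of the self-intersection formula used in [3]. Lemma 2 is an elementary form of the classical fact that $\mathcal{P}^1$ is non-zero on the suspension of $\mathbb{C}P^3$, cf. [5, Section 4.L]. What appears to be new is the example, together with its reduction to Lemma 2 by quaternion multiplication.

Section 3 is independent of section 2. It treats the other main result of [1], on degree 4 classes and Spin$^c$ normal bundles. The simplification there is more modest.

## 2. Non-realisable cycles of codimension three

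Manifolds and submanifolds are smooth, closed and oriented, but not necessarily connected. Submanifolds are embedded. Classes of degree at most 6 and positive codimension are always realisable. This was stated by Thom [8], and the proof in degree 6 was supplied by Crowley, Grant and Upmeier [4]. Thus the bound on $n$ in the following theorem is sharp.

**Theorem 1** (Bohr–Hanke–Kotschick). *In each dimension $n\geq 10$ there is a manifold $M$ with torsion-free integral cohomology and a class in $H_{n-3}(M;\mathbb{Z})$ which no submanifold realises.*

The proof uses two short lemmas.

**Lemma 1.** *If $u\in H^3(M;\mathbb{Z})$ is Poincaré dual to a submanifold $\Sigma$, then $2u|_\Sigma=0$. In particular, $u|_\Sigma$ vanishes modulo 3.*

*Proof.* Up to sign, $u|_\Sigma$ is the Euler class $e$ of the normal bundle [6, §11]. This bundle has rank 3, so multiplication by $-1$ reverses its orientation. Hence $e=-e$. $\square$

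Let $K=S^1\wedge\mathbb{C}P^3=S^3\cup e^5\cup e^7$ be the suspension of $\mathbb{C}P^3$, and let $y$ denote the standard generator of $H^2(\mathbb{C}P^3)$.

**Lemma 2.** *If a continuous map $g\colon Z\to K$ induces zero on $H^3(K;\mathbb{Z}_3)$, then it induces zero on $H^7(K;\mathbb{Z}_3)$.*

*Proof.* We use $\mathbb{Z}_3$ coefficients. Up to homotopy equivalence, $K$ is the union of two open cones whose intersection is $\mathbb{C}P^3\times(0,1)$. So $H^3(K)$ and $H^7(K)$ are generated by $\delta(y)$ and $\delta(y^3)$, where $\delta$ is the Mayer–Vietoris coboundary.

Let $U,V\subset Z$ be the preimages of the cones, and put $z=g^*y\in H^2(U\cap V)$. By hypothesis $\delta(z)=g^*\delta(y)=0$. By exactness, $z=a-b$ on $U\cap V$ for some $a\in H^2(U)$ and $b\in H^2(V)$. Classes of even degree commute, so
$$z^3=a^3-b^3\quad\text{on } U\cap V .$$
By exactness again, $g^*\delta(y^3)=\delta(z^3)=0$. $\square$

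*Proof of Theorem 1.* Let $M=S^3\times S^1\times\mathbb{C}P^3$. Its integral cohomology is torsion-free, and is generated as a ring by classes $s,t,y$ of degrees $3,1,2$ pulled back from the three factors. Suppose that
$$u=s+ty\in H^3(M;\mathbb{Z})$$
is dual to a 7-dimensional submanifold $\Sigma$. The product $u\cup ty^3=sty^3$ generates $H^{10}(M;\mathbb{Z})$, so $\langle ty^3,[\Sigma]\rangle=\pm1$. Together with Lemma 1, this gives
$$(s+ty)|_\Sigma=0\qquad\text{and}\qquad ty^3|_\Sigma\neq0\qquad\text{in } H^*(\Sigma;\mathbb{Z}_3). \tag{1}$$
We shall obtain these two classes from a map $\Sigma\to K$.

Let $k_3,k_7\in H^*(K;\mathbb{Z})$ be the generators which pull back to $ty$ and $ty^3$ under the quotient map $c\colon S^1\times\mathbb{C}P^3\to K$. Regard $S^3$ as the group of unit quaternions. Identify it with the 3-skeleton of $K$, so that $1$ is the base point and $k_3$ restricts to $s$. The 7-skeleton of $S^3\times K$ is
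$$L=(S^3\times S^3)\cup(\{1\}\times K)=(S^3\vee K)\cup e^6 .$$
Define $r\colon L\to K$ by quaternion multiplication on $S^3\times S^3$ and by projection on $\{1\}\times K$. The two definitions agree on $\{1\}\times S^3$. We have
$$r^*k_3=(s\times1+1\times k_3)|_L,\qquad r^*k_7=(1\times k_7)|_L. \tag{2}$$
Indeed, these equations hold on each summand of $S^3\vee K$. Restriction from $L$ to $S^3\vee K$ is injective in degrees 3 and 7, because the only other cell has dimension 6.

Since $\dim\Sigma=7$, cellular approximation deforms the restriction to $\Sigma$ of $\mathrm{id}\times c\colon M\to S^3\times K$ into a map $h\colon\Sigma\to L$. By (2), the composition $g=r\circ h\colon\Sigma\to K$ satisfies
$$g^*k_3=(s+ty)|_\Sigma,\qquad g^*k_7=ty^3|_\Sigma .$$
Now (1) contradicts Lemma 2. This settles the case $n=10$.

For $n>10$, pull $u$ back to the product $M\times T^{n-10}$ with a torus, which again has torsion-free cohomology. Suppose the pullback were dual to a submanifold $\Sigma'$. By Sard's theorem some slice $M\times\{p\}$ is transverse to $\Sigma'$. The intersection would be a submanifold of $M$ dual to $u$, which we have just excluded. $\square$

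*Remark* 1. If Steenrod powers are allowed, the case $n=10$ ends one line after (1). The classes $s$ and $t$ come from spheres, so $\mathcal{P}^1$ annihilates them, while $\mathcal{P}^1y=y^3$. The Cartan formula gives $\mathcal{P}^1(s+ty)=ty^3$, and (1) contradicts naturality. This is the obstruction $u\cup\mathcal{P}^1u$ of [1]. In our example it can be read off from the axioms.

*Remark* 2. The classes $s$ and $ty$ are dual to the submanifolds $\mathrm{pt}\times S^1\times\mathbb{C}P^3$ and $S^3\times\mathrm{pt}\times\mathbb{C}P^2$. So in codimension three a sum of two realisable classes need not be realisable.

*Remark* 3. Lemmas 1 and 2 also recover the original example. The standard cell decomposition of $\mathrm{SU}(4)$ has 7-skeleton $K$, see [7, Chapter IV]. The inclusion $\mathrm{Sp}(2)\subset\mathrm{SU}(4)$ is a map of bundles over $S^7$ with fibres $\mathrm{SU}(2)\subset\mathrm{SU}(3)$, so it induces isomorphisms on $H^3$ and $H^7$. If $\Sigma$ realised a generator of $H_7(\mathrm{Sp}(2);\mathbb{Z})$, its inclusion into $\mathrm{SU}(4)$ would deform to a map $\Sigma\to K$ that is non-zero on $H^7(K;\mathbb{Z}_3)$. By Lemma 1 this map would be zero on $H^3(K;\mathbb{Z}_3)$, contrary to Lemma 2.

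## 3. Spin$^c$-structures on normal bundles in degree four

In this section coefficients are integral unless indicated otherwise. Let $\rho$ be reduction modulo 2, and let $\beta\colon H^*(-;\mathbb{Z}_2)\to H^{*+1}(-;\mathbb{Z})$ be the Bockstein. Put $\overline{Sq^3}=\beta\, Sq^2\rho$. Recall that an oriented vector bundle is Spin$^c$ exactly when its class $W_3=\beta w_2$ vanishes.

The proof of [1, Theorem 2] modifies a representative along a surface bounding a circle dual to $W_3$. It then recomputes $W_3$, using Whitney's theorem that oriented 4-manifolds are Spin$^c$. We avoid both this computation and Whitney's theorem by choosing the representative without reference to $W_3$. The tool is an ambient version of the usual surgery below the middle dimension [9, Chapter 1]. For simply connected $M$, this possibility is mentioned in [1, Example 1].

**Lemma 3.** *Let $M$ be connected and of dimension $n\geq7$. Every 4-dimensional submanifold $X\subset M$ is homologous to a submanifold $X'$ for which $H_1(X')\to H_1(M)$ is injective.*

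*Proof.* Let $k\in\{1,2\}$, and consider a map $D^k\to M$ which embeds $S^{k-1}$ in $X$. As $2k<n$ and $k+4<n$, general position deforms it, relative to the boundary, to an embedded disc which meets $X$ only along $S^{k-1}$ and is normal to $X$ there.

Frame the normal bundle of $S^{k-1}$ in the oriented manifold $X$, using oppositely oriented frames at the two points if $k=1$. In a trivialisation of the normal bundle of the disc, this framing is a map from $S^{k-1}$ to the Stiefel manifold $V_{5-k}(\mathbb{R}^{n-k})$. The latter is $(n-6)$-connected, so the map extends over $D^k$. We obtain a handle $D^k\times D^{5-k}\subset M$ meeting $X$ in $S^{k-1}\times D^{5-k}$. Replacing this part of $X$ by $D^k\times S^{4-k}$ and rounding corners gives a homologous oriented submanifold.

We may assume $X$ is non-empty, by adding a small sphere. Finitely many surgeries with $k=1$ make $X$ connected and $\pi_1(X)\to\pi_1(M)$ surjective. The map on commutator subgroups is then surjective too. Hence each element of the kernel of $H_1(X)\to H_1(M)$ is represented by an embedded loop that is null-homotopic in $M$. Surgery with $k=2$ on this loop divides $\pi_1(X)$ by its normal closure, compatibly with the surjection onto $\pi_1(M)$. The kernel on $H_1$ is finitely generated, so finitely many such surgeries kill it. $\square$

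**Theorem 2** (Bohr–Hanke–Kotschick). *Let $\dim M=n\geq7$, and let $\varphi\in H^{n-4}(M)$ be Poincaré dual to $\alpha\in H_4(M)$. Some submanifold with* Spin$^c$ *normal bundle realises $\alpha$ if and only if $\overline{Sq^3}\varphi=0$.*

*Proof.* We may assume that $M$ is connected. Let $i\colon X\hookrightarrow M$ be any representative of $\alpha$, with normal bundle $\nu$, tubular neighbourhood $N$ and Thom class $\tau\in H^{n-4}(N,\partial N)$. Multiplication by $\tau$, followed by extension to $M$, defines the Gysin map
$$i_!\colon H^3(X)\to H^{n-1}(M).$$
Since $\tau\cap[N,\partial N]=\pm[X]$, Poincaré duality identifies $i_!$ with $\pm i_*\colon H_1(X)\to H_1(M)$.

By the definition of Stiefel–Whitney classes [6, §8], $Sq^2\rho\tau=w_2(\nu)\cup\rho\tau$. As $\tau$ is integral, applying $\beta$ gives $\overline{Sq^3}\tau=W_3(\nu)\cup\tau$. The class $\tau$ extends to $\pm\varphi$, and signs do not affect 2-torsion classes, so
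$$\overline{Sq^3}\varphi=i_!\,W_3(\nu). \tag{3}$$
This proves that the condition is necessary.

For the converse we use, as in [1], Thom's theorem that integral classes of degree at most 5 and positive codimension are realised by submanifolds [8, Théorème II.27]. Thus $\alpha$ has a representative, and by Lemma 3 it has one for which $i_!$ is injective. If $\overline{Sq^3}\varphi=0$, then (3) gives $W_3(\nu)=0$ for this representative. $\square$
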